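\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[round]{natbib}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\FDR}{\mathrm{FDR}}
\newcommand{\FDP}{\mathrm{FDP}}
\newcommand{\DU}{\mathrm{DU}}
\newcommand{\LSU}{\varphi^{LSU}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\title{Least Favorable Configurations for the False Discovery Rate\\
under Archimedean Copulae and One-Factor Dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Which alternatives maximize the false discovery rate (FDR) of the linear step-up test when the $p$-values are dependent? Dirac-uniform configurations have long been used as the answer, without proof. We settle the question for a large number $m$ of hypotheses under all Archimedean copulae with completely monotone generator, under equicorrelated normal statistics, and under jointly Studentized means. In these models the supremum of the FDR over all configurations and its maximum over Dirac-uniform configurations have the same explicit limit. For smooth models they differ by at most $e^{-\kappa m}$. They coincide for all large $m$ unless the limiting maximum is attained at the global null hypothesis. We also obtain a finite-sample FDR bound which is free of the alternatives, never exceeds $m_0q/m$, and is asymptotically sharp. Under an Archimedean copula, the limiting worst-case FDR is below the nominal level $q$ if and only if the frailty puts mass less than $q$ on its smallest value.
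\end{abstract}

\tableofcontents

\section{Introduction}\label{sec1}

The linear step-up test $\LSU$ of \citet{BH} is the standard tool for controlling the false discovery rate (FDR) among $m$ hypotheses. If $m_0$ of them are true and the nominal level is $q$, its FDR equals $m_0q/m$ under independence and is at most $m_0q/m$ under positive regression dependency \citep{BY,Sarkar}. With dependent $p$-values the FDR can lie far below this bound, and one would like to raise $q$ accordingly. To do so safely one needs the largest FDR over the unknown alternatives, that is, a least favorable configuration (LFC).

The natural candidates are the Dirac-uniform configurations, in which every false hypothesis has $p$-value zero. Under independence they are least favorable for step-up tests whose critical values $\alpha_k$ have $\alpha_k/k$ non-decreasing \citep{BY}; see \citet{RV} and \citet{BDRV} for other tests. \citet{FDR07} computed the limiting FDR of $\LSU$ under Dirac-uniform configurations for exchangeable normal and $t$-statistics. They posed the determination of LFCs under dependence as an open problem. \citet{BD} bounded the FDR under Archimedean copulae and proposed to adjust $q$ to the copula. Their bound depends on the alternatives, and their adjustment rests on the supposition that Dirac-uniform configurations are least favorable for large $m$.

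The difficulty is a lack of monotonicity. Lowering the $p$-value of a false hypothesis may raise or lower the FDR, and the false hypotheses react to the same latent factor as the true ones. We show that, along the values of this factor, the configuration chosen by the alternatives crosses the most harmful configuration only once. This leads to three results. First, we derive a finite-sample FDR bound which does not involve the alternatives (Theorem \ref{thm-finite}). Second, we identify the limiting worst-case FDR and show that Dirac-uniform configurations attain it (Theorem \ref{thm-limit}). The same holds for increasing continuous functions of the false discovery proportion (FDP) when the lower tail of the factor is regular. Third, for smooth models we prove the LFC property up to an exponentially small error, and exactly for large $m$ under a condition on a function of one variable (Theorem \ref{thm-exact}).

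In all of this the maximum is also taken over $m_0$, as strong FDR control requires. This is essential: for a prescribed $m_0$ the LFC property can fail even in the limit (Corollary \ref{cor-gain}).

Recent work addresses different questions. \citet{FL} recalibrate the test hypothesis by hypothesis when a suitable conditional null distribution is known. \citet{LZ} maximize the FDR over all conditionally independent models, whereas we fix the dependence and vary the alternatives. \citet{Dob} and \citet{Lei} show that $\LSU$ can exceed its level for two-sided Gaussian tests. In their models the false hypotheses violate the monotonicity assumed below.

Section \ref{sec2} introduces the models and Section \ref{sec3} states the main results. Section \ref{sec4} treats parametric families, Section \ref{sec5} the choice of the nominal level, and Section \ref{sec6} open points. The longer proofs are collected in Section \ref{sec7}.

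\section{Notation and preliminaries}\label{sec2}

Let $q\in(0,1)$ and $\alpha_k=kq/m$. The test $\LSU$ rejects the hypotheses with the $R$ smallest $p$-values, where $R$ is the largest $k\in\{0,\dots,m\}$ such that at least $k$ of $P_1,\dots,P_m$ are at most $\alpha_k$. The FDP is the number of rejected true hypotheses divided by $R\vee1$, and $\FDR=\E[\FDP]$. The hypotheses $1,\dots,m_0$ are true, with $m_0\ge1$ and $m_1=m-m_0$.

The dependence is generated by a real random variable $Z$, the \emph{factor}, with law $\mu$ on an interval $J$. Let $(F_z)_{z\in J}$ be distribution functions on $[0,1]$ with $\int F_z(u)\,d\mu(z)=u$. We assume that
\begin{equation}\label{model}
P_i=F_Z^{-1}(U_i)\quad(i\le m_0),\qquad P_j=g_j(Z,\zeta)\quad(j>m_0).
\end{equation}
Here $Z$, the uniform variables $U_1,\dots,U_{m_0}$ and the random element $\zeta$ are independent. The functions $g_j$ are arbitrary, except that $\one\{g_j(z,\zeta)\le u\}$ must be non-increasing in $z$ for every $u\le q$. Thus small values of $Z$ make all $p$-values small.

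A \emph{configuration} is a choice of $m_0$, of the $g_j$ and of the law of $\zeta$. It is \emph{Dirac-uniform} if all $g_j$ vanish; this includes the global null hypothesis $m_1=0$. We write $\overline{\FDR}_m$ for the supremum of the FDR over all configurations, and $\DU_m$ for its maximum over the $m$ Dirac-uniform ones.

Put
\[
\lambda_z(x)=\frac{F_z(qx)}{x}\quad(0<x\le1),\qquad \ell_z(k)=\frac{F_z(\alpha_k)}{k}=\frac{\lambda_z(k/m)}{m}.
\]
The following assumptions are in force throughout.
\begin{description}
\item[(A1)] Each $F_z$ is continuous and strictly increasing on $[0,q]$, with $F_z(0)=0$ and $F_z(q)<1$. For $u\le q$, the map $z\mapsto F_z(u)$ is non-increasing.
\item[(A2)] For $z<z'$, the ratio $F_{z'}/F_z$ is non-decreasing on $(0,q]$.
\item[(A3)] Each $\lambda_z$ is unimodal, that is, quasi-concave.
\end{description}
We have $\int\lambda_z(x)\,d\mu(z)=q$. Hence $\lambda_z\le q/\P(Z\le z)$, and $\lambda_z(0+)$ exists and is finite for $\mu$-almost all $z$. Let $k^*(z)$ be the largest maximizer of $\ell_z$ on $\{1,\dots,m\}$. By (A3), $\ell_z$ is non-decreasing up to $k^*(z)$ and non-increasing afterwards. By (A2), $k^*$ is non-decreasing in $z$.

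The main example is an Archimedean copula with completely monotone generator $\psi(s)=\E[e^{-sZ}]$, where the frailty $Z$ is positive. By \citet{MO}, $p$-values with this copula, uniform null marginals and arbitrary other marginals have the form \eqref{model}, with
\[
F_z(u)=\exp(-z\psi^{-1}(u)).
\]
Assumptions (A1) and (A2) are immediate. With $s=\psi^{-1}(qx)$ we have
\begin{equation}\label{loglambda}
\log\lambda_z(x)=\log q-zs-\log\psi(s),
\end{equation}
which is concave in $s$. This gives (A3). \citet{BD} noticed this unimodality when deriving a lower bound for the FDR.

Finally, we need the limiting FDP when a fraction $\pi$ of the hypotheses is true and a fraction $\gamma\le1-\pi$ of the $p$-values is zero. Let
\[
r(z,\pi,\gamma)=\max\{x\in[0,1]:\gamma+\pi F_z(qx)\ge x\},
\]
and
\[
D(z,\pi,\gamma)=
\begin{cases}
1-\gamma/r(z,\pi,\gamma),& r(z,\pi,\gamma)>0,\\
\pi\lambda_z(0+),& r(z,\pi,\gamma)=0.
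\end{cases}
\]
In the first case $D=\pi\lambda_z(r)$. In both cases $D$ lies in $[0,1]$ and is non-decreasing in $\pi$. Define
\begin{equation}\label{W}
W(\gamma)=\E[D(Z,1-\gamma,\gamma)],\qquad W^*=\sup_{0<\gamma<1}W(\gamma).
\end{equation}
These are the limiting Dirac-uniform FDRs studied by \citet{FDR07}. As $\gamma\downarrow0$, $r(z,1-\gamma,\gamma)$ decreases to $r(z,1,0)$. Therefore $D(z,1-\gamma,\gamma)\to D(z,1,0)$, and $W(\gamma)\to W(0)\le W^*$.

\section{Least favorable configurations}\label{sec3}

For $0\le c\le m_1$, let $\hat R^c(z)$ be the number of rejections of $\LSU$ when the $p$-values consist of $c+1$ zeros, $F_z^{-1}(U_2),\dots,F_z^{-1}(U_{m_0})$, and $m_1-c$ ones. Let $\mathcal C$ be the set of non-increasing maps $\tilde C:J\to\{0,\dots,m_1\}$ with $\max\tilde C-\min\tilde C\le1$. Such a map describes a fixed number of zero $p$-values, together with at most one hypothesis that reacts to the factor.

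\begin{theorem}[Finite-sample bound]\label{thm-finite}
Every configuration with $m_0$ true hypotheses satisfies
\[
\FDR\le B(m,m_0):=m_0\,\E\Big[\sup_{\tilde C\in\mathcal C}\int\ell_z\big(\hat R^{\tilde C(z)}(z)\big)\,d\mu(z)\Big]\le\frac{m_0}{m}\,q .
\]
\end{theorem}

The expectation is over $U_2,\dots,U_{m_0}$ only, so $B(m,m_0)$ is determined by the null model. The next theorem shows that nothing is lost in the limit.

\begin{theorem}[Limiting worst case]\label{thm-limit}
\begin{enumerate}
\item[(a)] As $m\to\infty$, each of $\DU_m\le\overline{\FDR}_m\le\max_{m_0}B(m,m_0)$ converges to $W^*$.
\item[(b)] Suppose that $\lambda_Z(0+)=0$ almost surely, and let $\phi$ be continuous and non-decreasing on $[0,1]$. Then the supremum of $\E[\phi(\FDP)]$ over all configurations and its maximum over the Dirac-uniform ones both converge to $\sup_{0<\gamma<1}\E[\phi(D(Z,1-\gamma,\gamma))]$.
\end{enumerate}
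\end{theorem}

For a finer statement we need some smoothness.
\begin{description}
\item[(A4)] The interval $J$ is open and $Z$ has a continuous positive density on $J$. The derivative $\partial_zF_z(u)$ is negative and jointly continuous on $J\times(0,q]$. Moreover, $\lambda_z(0+)=0$ for all $z$, and $F_z(q)\to0$ as $z\uparrow\sup J$. Finally, there are $\bar z\in J$ and $\beta\in(0,1]$ such that $\lambda_{\bar z}(x)/x^\beta$ is non-decreasing in $x$.
\end{description}

\begin{theorem}[Dirac-uniform configurations are least favorable]\label{thm-exact}
Assume (A4).
\begin{enumerate}
\item[(a)] There is $\kappa>0$ such that $\overline{\FDR}_m\le\DU_m+e^{-\kappa m}$ for all large $m$.
\item[(b)] If $W(0)<W^*$, then $\overline{\FDR}_m=\DU_m$ for all large $m$.
\end{enumerate}
\end{theorem}

For Archimedean copulae we can now decide when the dependence leaves part of the level unused. Let $z_{\min}$ be the smallest point of the support of $Z$, and let $p_0=\P(Z=z_{\min})$.

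\begin{corollary}\label{cor-gain}
Consider an Archimedean copula with completely monotone generator and non-degenerate frailty.
\begin{enumerate}
\item[(a)] We have $W^*<q$ if and only if $p_0<q$. In that case there is $q'>q$ such that $\LSU$ with nominal level $q'$ controls the FDR at level $q$ for all large $m$. If $p_0>q$, there is no such $q'$.
\item[(b)] Let $p_0\ge q$ and $m_0/m\to\pi\in(0,1)$. If the $p$-values of the false hypotheses are uniform, which is the limit of weak signals, then $\FDR\to\pi q$. Under the Dirac-uniform configuration with the same $m_0$, $\limsup\FDR<\pi q$.
\end{enumerate}
\end{corollary}

\section{Examples: Parametric families}\label{sec4}

Under an Archimedean copula and for $x>\gamma>0$, the inequality $\gamma+(1-\gamma)F_z(qx)\ge x$ can be solved for $z$. This gives
\[
W(\gamma)=\int_\gamma^1\frac{\gamma}{x^2}\;\P\left(Z\le\max_{x\le x'\le1}\frac{\log\{(1-\gamma)/(x'-\gamma)\}}{\psi^{-1}(qx')}\right)dx .
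\]
So $W^*$, and the condition in Theorem \ref{thm-exact}(b), can be evaluated by one-dimensional integration.

We shall also use a lower bound that holds in every model. With $F=F_Z(q\gamma)$ we have $r(Z,1-\gamma,\gamma)\ge\gamma+(1-\gamma)F$. Hence
\[
W(\gamma)\ge\frac{1-\gamma}{\gamma}\,\E\Big[F-\frac{F^2}{\gamma}\Big]
=(1-\gamma)\Big\{q-\frac{\P(P_1\le q\gamma,\,P_2\le q\gamma)}{\gamma^2}\Big\},
\]
where $P_1,P_2$ are null $p$-values. Since $W^*\le q$, it follows that
\begin{equation}\label{tail}
\P(P_1\le u,\,P_2\le u)=o(u)\ \text{ as } u\to0\quad\Longrightarrow\quad W^*/q\to1\ \text{ as } q\to0.
\end{equation}

\subsection{Clayton and Gumbel copulae}

The frailty is gamma distributed for the Clayton copula and positive stable for the Gumbel copula. In both cases it has a continuous positive density on $(0,\infty)$. By \eqref{loglambda}, $\lambda_z(0+)=0$ for $z>0$. The elasticity $d\log F_z(u)/d\log u=z\psi(s)/|\psi'(s)|$ is non-decreasing in $s=\psi^{-1}(u)$, so it exceeds $2$ on $(0,q]$ when $z$ is large. Thus (A4) holds. Since $p_0=0$, the nominal level can be raised for large $m$ in both families.

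For the Gumbel copula, $\psi(s)=\exp(-s^{1/\eta})$ with $\eta>1$, we check that $W(0)<W^*$ for small $q$. Here $\P(P_1\le u,P_2\le u)=u^{2^{1/\eta}}$, so \eqref{tail} applies. Further, $W(0)=\P(Z\le z_q)$, where $\max\lambda_{z_q}=1$. This maximum is attained at some $x_0<1$. Put $s=\psi^{-1}(qx_0)$ and $dQ=e^{-sz}d\mu/\psi(s)=\lambda_z(x_0)\,d\mu/q$. By \eqref{loglambda}, $z_q$ is the mean of $Q$, and $W(0)\le q\,Q(Z\le z_q)$.

Under $Q$, the variable $sZ$ has Laplace transform $v\mapsto\exp[-s^{1/\eta}\{(1+v)^{1/\eta}-1\}]$. It is therefore the value at time $s^{1/\eta}$ of a fixed subordinator with finite variance. As $q\to0$ we have $s\to\infty$, and the central limit theorem gives $Q(Z\le z_q)\to1/2$. So Theorem \ref{thm-exact}(b) applies for all small $q$.

\subsection{Frank, Joe and Ali--Mikhail--Haq copulae}

These frailties take values in $\{1,2,\dots\}$. In the usual parametrizations, $p_0$ equals $(1-e^{-\eta})/\eta$, $1/\eta$ and $1-\eta$, respectively. Theorems \ref{thm-finite} and \ref{thm-limit}(a) apply. At $q=0.05$, Corollary \ref{cor-gain} rules out any fixed increase of the nominal level for Frank and Joe copulae with $\eta\le19$. This includes very strong dependence. In these models, a level calibrated at the Dirac-uniform configuration with a prescribed $m_0$ cannot be justified by an LFC argument.

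\subsection{Equicorrelated normal and Studentized statistics}

Let $q<1/2$, and let $Y_1,\dots,Y_m$ be independent standard normal variables, independent of $Z$. Write $\bar\Phi$ for their survival function. The two models of \citet{FDR07} are
\[
T_i=\vartheta_i+\sqrt{1-\varrho}\,Y_i-\sqrt\varrho\,Z,\quad Z\sim N(0,1),
\qquad\text{and}\qquad
T_i=\frac{\vartheta_i+Y_i}{Z},\quad \nu Z^2\sim\chi^2_\nu,
\]
with $0<\varrho<1$, $Z>0$ in the second model, and one-sided tests of $\vartheta_i=0$. Both have the form \eqref{model}. If $t>0$ is the critical value at level $u$, then $F_z(u)$ equals $\bar\Phi((t+\sqrt\varrho z)/\sqrt{1-\varrho})$ and $\bar\Phi(tz)$, respectively.

Assumption (A2) holds because the normal hazard rate $w$ is increasing. The density $F_z'$ is log-concave in $t$ in the first model and in $t^2$ in the second. Running averages of a unimodal function are unimodal, so (A3) holds. The elasticity of $F_z$ is at least $(1-\varrho)^{-1/2}$ for $z\ge0$ in the first model. In the second it is $zw(tz)/w_\nu(t)$, where the hazard rate $w_\nu$ of Student's law is bounded. This gives the last part of (A4), and the other parts are clear. The same argument covers two-sided Studentized tests.

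In the normal model, $\sup F_z'=(1-\varrho)^{-1/2}e^{z^2/2}$. Therefore
\[
W(0)\le\P\big(Z^2\ge2\log(\sqrt{1-\varrho}/q)\big)=o(q).
\]
The bivariate normal law is tail independent, so \eqref{tail} applies. Hence, for every $\varrho\in(0,1)$ and all small $q$, a Dirac-uniform configuration is exactly least favorable for all large $m$.

\section{Calibration of the nominal level}\label{sec5}

Write $B_{q'}$ and $W^*_{q'}$ for the quantities above when $\LSU$ runs at a nominal level $q'$ at which (A1)--(A3) hold. By Theorem \ref{thm-finite}, every $q'$ with
\begin{equation}\label{calib}
\max_{m_0}B_{q'}(m,m_0)\le q
\end{equation}
gives FDR control at level $q$, for the given $m$ and all alternatives. The choice $q'=q$ always satisfies \eqref{calib}, so this calibration never costs power. The left-hand side can be simulated from the null model.

By Theorem \ref{thm-limit}, the rule is asymptotically the best possible. If $W^*_{q'}<q$, then \eqref{calib} holds for all large $m$. If $W^*_{q'}>q$, then $\LSU$ at level $q'$ violates the level $q$ for all large $m$.

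Suppose the copula parameter is unknown, but independent data provide a confidence set for it with coverage $1-\delta$. Imposing \eqref{calib} for every parameter in that set gives $\FDR\le q+\delta$.

\section{Discussion}\label{sec6}

For the one-factor models studied by \citet{FDR07} and \citet{BD}, the worst case over arbitrary alternatives reduces, for large $m$, to a maximum over the number of zero $p$-values. The reduction uses more than positive dependence. It relies on the unimodality in (A3), which every completely monotone generator provides.

Several points remain open. When $W(0)=W^*$, we prove the LFC property only up to an exponentially small error. The threshold for $m$ in Theorem \ref{thm-exact} is not explicit, and we do not know whether $\overline{\FDR}_m=\DU_m$ holds for every $m$. For small $m$ one should therefore use \eqref{calib}. We have also assumed exactly uniform null $p$-values and a one-dimensional factor. With several factors there is no natural order along which a single crossing could occur.

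\section{Proofs}\label{sec7}

We may condition on $\zeta$, so we take the $g_j$ to be deterministic. Write $\omega=(U_i)_i$ and
\[
V(k)=\#\{i\le m_0:U_i\le F_z(\alpha_k)\},\qquad b(k)=\#\{j>m_0:g_j(z)\le\alpha_k\}.
\]
Both counts are non-decreasing in $k$ and non-increasing in $z$. For $0\le c\le m_1$ let
\[
R^c=\max\{0\le k\le m:c+V(k)\ge k\},\qquad C=\max\{0\le c\le m_1:b(R^c)\ge c\}.
\]
We display the arguments $z$ and $\omega$ when needed. By maximality, $R^c=c+V(R^c)$. Also, $R^c$ is strictly increasing in $c$.

\begin{lemma}\label{lem-offset}
We have $R=R^C$. The map $z\mapsto C$ is non-increasing, and for fixed $z$ the event $\{C<c\}$ is determined by $(R^{c'})_{c'\ge c}$.
\end{lemma}

\begin{proof}
If $b(R^c)\ge c$, then $V(R^c)+b(R^c)\ge R^c$, so $R^c\le R$. In particular $R^C\le R$. For $c=b(R)$ we have $c+V(R)\ge R$. Hence $R^c\ge R$ and $b(R^c)\ge c$, which gives $C\ge c$ and $R^C\ge R$. The other claims follow from the definition of $C$.
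\end{proof}

\begin{lemma}\label{lem-cross}
Let $f$ be non-increasing and $g$ non-decreasing on $J$, both bounded. Then the closed intervals with endpoints $f(z)$ and $g(z)$, $z\in J$, all contain the supremum of their left endpoints.
\end{lemma}

\begin{proof}
Let $z<z'$. If the interval of $z$ lay strictly to the left of that of $z'$, then $f(z)<f(z')$. If it lay strictly to the right, then $g(z)>g(z')$. So any two of the intervals meet, and no left endpoint exceeds a right endpoint.
\end{proof}

\subsection*{Proof of Theorem \ref{thm-finite}}

Let $\hat R$ be the number of rejections after $P_1$ has been replaced by zero. The first hypothesis is rejected if and only if $P_1\le\alpha_{\hat R}$, and then $R=\hat R$. Integrating over $U_1$ gives the standard identity
\begin{equation}\label{loo}
\FDR=m_0\,\E[\ell_Z(\hat R)].
\end{equation}

Fix $U_2,\dots,U_{m_0}$. Lemma \ref{lem-offset}, applied with $P_1=0$, gives $\hat R=\hat R^{C(z)}(z)$ with $C$ non-increasing. Let $c^\circ(z)$ be the smallest $c$ with $\hat R^c(z)\ge k^*(z)$, or $m_1+1$ if there is none. Then $c^\circ$ is non-decreasing. The sequence $c\mapsto\ell_z(\hat R^c(z))$ is non-decreasing for $c\le c^\circ(z)-1$ and non-increasing for $c\ge c^\circ(z)$.

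By Lemma \ref{lem-cross}, some $v\in\frac12\mathbb Z$ lies between $C(z)$ and $c^\circ(z)-\frac12$ for every $z$. Let $\tilde C$ be $C$ truncated to $[\lfloor v\rfloor,\lceil v\rceil]$. Then $\tilde C\in\mathcal C$. If $\tilde C(z)<C(z)$, then $c^\circ(z)\le\tilde C(z)$. If $\tilde C(z)>C(z)$, then $\tilde C(z)\le c^\circ(z)-1$. Consequently,
\begin{equation}\label{dominate}
\ell_z\big(\hat R^{C(z)}(z)\big)\le\ell_z\big(\hat R^{\tilde C(z)}(z)\big)\qquad\text{for all } z.
\end{equation}
With \eqref{loo}, this proves the first inequality.

For any $\tilde C\in\mathcal C$, the map $k(z)=\hat R^{\tilde C(z)}(z)$ is non-increasing. By Lemma \ref{lem-cross}, some integer $k_0$ lies between $k(z)$ and $k^*(z)$ for every $z$. Hence $\int\ell_z(k(z))\,d\mu\le\int\ell_z(k_0)\,d\mu=q/m$. \qed

\subsection*{Proof of Theorem \ref{thm-limit}}

\emph{Lower bound.} Let $0<\gamma<\gamma'<1$, and consider Dirac-uniform configurations with $m_1/m\to\gamma'$. At $x=r(z,1-\gamma,\gamma)$ we have $\gamma'+(1-\gamma')F_z(qx)>x$. By the law of large numbers,
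\[
\liminf\FDP\ge1-\gamma'/r(Z,1-\gamma,\gamma)\qquad\text{almost surely.}
\]
Apply Fatou's lemma and let $\gamma'\downarrow\gamma$. This gives the lower bounds in (a) and (b). Together with Theorem \ref{thm-finite}, it also shows that
\begin{equation}\label{Wupper}
W(\gamma)\le(1-\gamma)q.
\end{equation}

\emph{Upper bound in (a).} We first truncate. At $k=\hat R^c(z)$, at most $k-1$ of $U_2,\dots,U_{m_0}$ are below $F_z(\alpha_k)$. If $U_{(k)}$ denote their order statistics, it follows that
\[
m_0\ell_z(\hat R^c(z))\le\Xi:=1\vee\max_{k<m_0}\frac{m_0U_{(k)}}{k}.
\]
The sequence $m_0U_{(k)}/k$ is a reverse martingale with second moments at most $2$. Doob's inequality gives $\E[\Xi^2]\le9$. So replacing $m_0\ell_z$ by $K\wedge m_0\ell_z$ changes $B(m,m_0)$ by at most $9/K$.

Now take a sequence with $m_0/m\to\pi$, using one infinite sequence $(U_i)$. Fix an $\omega$ for which $m^{-1}\#\{i\le m_0:U_i\le u\}\to\pi u$ uniformly in $u$. Take any $\tilde C_m\in\mathcal C$, and pass to a subsequence along which $\tilde C_m/m\to\gamma\le1-\pi$ uniformly.

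Fix $z$, and let $x$ be a limit point of $x_m=\hat R^{\tilde C_m(z)}(z)/m$. Then $x=\gamma+\pi F_z(qx)$, so $x\le r(z,\pi,\gamma)$. Consider the corresponding limit of $m_0\ell_z(mx_m)=(m_0/m)\lambda_z(x_m)$.
\begin{itemize}
\item If $x>0$, it equals $1-\gamma/x\le D(z,\pi,\gamma)$.
\item If $x=0$, then $\gamma=0$. Moreover $\pi\lambda_z\le1$ on $(0,1]$, since otherwise $x_m$ would stay away from zero. The limit equals $\pi\lambda_z(0+)\le D(z,\pi,0)$.
\end{itemize}
Since $\E[D(Z,\pi,\gamma)]\le W^*$, the reverse Fatou lemma, applied first in $z$ and then in $\omega$, gives $\limsup B(m,m_0)\le W^*+9/K$. Let $K\to\infty$.

For an Archimedean copula, this argument is unchanged if the nominal level depends on $m$ and tends to $q$.

\emph{Upper bound in (b).} As in \eqref{loo},
\[
\E[\FDP;\,R\le\eps m]\le\E\Big[1\wedge\sup_{x\le\eps}\lambda_Z(x)\Big],
\]
which tends to zero with $\eps$. On $\{R>\eps m\}$, the difference $\FDP-m_0\ell_Z(R)$ tends to zero in probability, uniformly over configurations. As $\phi$ is uniformly continuous and non-decreasing, it suffices to bound $\E[\phi(1\wedge m_0\ell_Z(R\vee1))]$. Inequality \eqref{dominate} and the limit argument above hold with $R^c\vee1$ in place of $\hat R^c$. Both are pointwise in $z$, so they apply to this expectation. \qed

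\subsection*{Proof of Theorem \ref{thm-exact}}

\emph{Step 1: Reductions.} Replacing $Z$ by its probability transform, we may assume that $Z$ is uniform on $(0,1)$. Assumption (A4) is preserved.

Suppose the theorem fails. Then there is a sequence of values of $m$, with configurations such that $\FDR>\DU_m+\eps_m$. Here $\eps_m=e^{-o(m)}$ in part (a) and $\eps_m=0$ in part (b). By Theorem \ref{thm-limit}, $\FDR\to W^*>0$. By Theorem \ref{thm-finite}, we may assume that $m_0/m\to\pi>0$. All statements below are for large $m$ along this sequence.

We use small constants $\gamma_0$, $h$ and $\eps$, chosen in this order. The constant $\gamma_0$ is fixed in Step 5. Steps 4 and 5 impose finitely many upper bounds on $h$ and then on $\eps$.

Let $T$ be the set of $\omega$ with
\[
\sup_u\big|m^{-1}\#\{i\le m_0:U_i\le u\}-\pi u\big|\le\eps .
\]
By the Dvoretzky--Kiefer--Wolfowitz inequality, $\tau:=\P(T^c)\le e^{-\eps^2m}$.

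Any two points $z<z'$ with $z'\ge z+h$ enclose two points of a fixed finite grid in $(0,1)$. So $F_z(qx)-F_{z'}(qx)$ is bounded away from zero, uniformly in such pairs and in $x\ge\gamma_0/2$. For small $\eps$ we therefore have $V(k;z,\omega)\ge V(k;z',\omega')+1$ whenever $\omega,\omega'\in T$, $z'\ge z+h$ and $k\ge\gamma_0m/2$. For such pairs it follows that
\begin{align}
c\ge1,\ R^c(z',\omega')\ge\gamma_0m/2&\quad\Longrightarrow\quad R^{c-1}(z,\omega)\ge R^c(z',\omega'),\label{S1}\\
R^{C}(z',\omega')\ge\gamma_0m/2&\quad\Longrightarrow\quad C(z,\omega)\ge C(z',\omega').\label{S2}
\end{align}

\emph{Step 2: The effect of one more zero.} Put $X_c=V(R^c\vee1)/(R^c\vee1)$, so that $\FDP=X_C$. For $c\ge1$ we have $X_c=1-c/R^c$, and $X_0=\one\{R^0>0\}$. Hence
\begin{equation}\label{D0}
X_{c'}-X_c\ge-\frac{c'-c}{R^{c'}}\qquad(c<c').
\end{equation}
Adding a true hypothesis can only increase $X_c$, so $\E[X_c]\le\DU_m$.

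Given $Z=z$, let $\cF_k$ be generated by the events $\{P_i\le\alpha_j\}$ with $i\le m_0$ and $j\ge k$. As in \citet{STS}, $M_k=V(k)/F_z(\alpha_k)$ is a martingale for $k=m,\dots,1$. Each $R^c\vee1$ is a stopping time, and $V(k)/k=M_k\ell_z(k)$. For $c\ge1$ we have $\{C<c\}\in\cF_{R^c}$. Define
\[
\delta_c=\E[X_c-X_{c-1}\mid Z=z,\cF_{R^c}]\in[-1,1].
\]
We claim that
\begin{align}
&\delta_c\ge0\ \text{ if } R^c\le k^*(z),\qquad \delta_c\ge\beta X_c/m\ \text{ if } z\ge\bar z,\label{D1}\\
&\delta_c\le\P\big(R^{c-1}<k^*(z)\mid Z=z,\cF_{R^c}\big).\label{D2}
\end{align}

If $R^c=1$, then $X_c=X_{c-1}=0$. If $2\le R^c\le k^*(z)$, optional stopping shows that the conditional mean of $X_{c-1}$ is at most $X_c\,\ell_z(R^c-1)/\ell_z(R^c)$. For $z\ge\bar z$, (A2) and (A4) give $k^*(z)=m$ and $\ell_z(k-1)/\ell_z(k)\le(1-1/k)^\beta\le1-\beta/m$. This proves \eqref{D1}.

In \eqref{D2} the right-hand side equals one if $R^c\le k^*(z)$. Otherwise put $\sigma=R^{c-1}\vee k^*(z)$. Then $\ell_z(\sigma)\ge\ell_z(R^c)$, so $V(\sigma)/\sigma$ has conditional mean at least $X_c$. Also $V(\sigma)/\sigma\le X_{c-1}+\one\{R^{c-1}<k^*(z)\}$. This proves \eqref{D2}.

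\emph{Step 3: The comparison configuration.} Let $n$ be the largest $c\in\{1,\dots,m_1\}$ for which some $(z_1,\omega_1)\in(0,1)\times T$ satisfies
\[
C(z_1,\omega_1)\ge c\qquad\text{and}\qquad R^{c-1}(z_1,\omega_1)<k^*(z_1).
\]
If there is no such $c$, put $n=0$. Otherwise fix such a point $(z_1,\omega_1)$ for $c=n$. By \eqref{D2}, $\E[\delta_c;\,C\ge c]\le\tau$ for every $c>n$. Telescoping gives
\begin{equation}\label{main}
\FDR\le\E[X_{C\wedge n}]+(m_1-n)\tau=\E[X_n]-S+(m_1-n)\tau,
\end{equation}
where
\[
S=\sum_{c=1}^n\E[\delta_c;\,C<c]=\E[X_n-X_C;\,C<n].
\]
The two expressions for $S$ also agree conditionally on $Z$.

\emph{Step 4: The case $n\ge\gamma_0m$.} Fix $\bar z<z_3<z_4<1$, take $h\le z_3-\bar z$, and put $z_2=\min(z_1+h,\bar z)$. We split $S$ according to the value of $z$.

Let $\omega\in T$. If $z\le z_1-h$, then $C\ge n$ by \eqref{S2}. If $z\ge z_1+h$, then \eqref{S1} gives
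\[
R^n(z,\omega)\le R^{n-1}(z_1,\omega_1)<k^*(z_1)\le k^*(z).
\]
By \eqref{D1}, the range $z_2\le z<\bar z$ thus contributes at least $-m\tau$ to $S$. All contributions from $z\ge\bar z$ are non-negative.

Let $d$ be the maximum of $(n-C(z,\omega))_+$ over $z<z_2$ and $\omega\in T$. By \eqref{D0}, the range $z<z_2$ contributes at least
\begin{equation}\label{loss}
-\frac{2hd}{\gamma_0m}-\tau .
\end{equation}
Suppose $d\ge1$, and let $z\in[z_3,z_4]$ and $\omega\in T$. By \eqref{S2}, $C\le\max(n-d,\gamma_0m/2)$. So there are at least $d\gamma_0/2$ values $c\le n$, all above $\gamma_0m/2$, for which $C<c$. For these and small $\eps$,
\[
X_c\ge V(c)/m\ge\kappa_1:=\tfrac12\pi F_{z_4}(q\gamma_0/2).
\]
By \eqref{D1}, the range $[z_3,z_4]$ contributes at least $(z_4-z_3)(1-\tau)\beta\kappa_1d\gamma_0/(2m)$. For small $h$ this outweighs the first term in \eqref{loss}. Hence, for every value of $d$,
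\begin{equation}\label{Sbound}
S\ge S'-(m+1)\tau,\qquad S'=\sum_{c=1}^n\E[\delta_c;\,C<c,\ Z>z_4]\ge0 .
\end{equation}
We now show that $\FDR\le\DU_m$, which is a contradiction.

First let $n<m_1$, and add one true hypothesis. With probability at least $q\gamma_0$ its $p$-value is at most $\alpha_n$. Then $R^n$ grows by at least one, and $X_n$ by at least $n/m^2$. So $\DU_m\ge\E[X_n]+q\gamma_0^2/m$. By \eqref{main} and \eqref{Sbound}, $\FDR\le\DU_m$.

Next let $n=m_1$. By \eqref{main} it suffices to prove $S\ge0$. Suppose that $b(n+1)=n$ for all $z<\bar z$. For such $z$, either $R^n>n$ and $C=n$, or $R^n=n$ and $X_C=X_n=0$. These $z$ contribute nothing, so $S\ge0$.

Otherwise $b(n+1)<n$ for all $z\ge\bar z$. Choose $z_4<z_5<z_6<1$ with $1-F_{z_5}(q)\ge e^{-\eps^2/2}$. For $z\in[z_5,z_6]$, consider the event that $P_1\le\alpha_n$ and all other null $p$-values exceed $q$. Its probability is at least $F_{z_6}(q\gamma_0)e^{-\eps^2m/2}$. On it, $R^n=n+1$ and $C<n$, and $\delta_n\ge\beta/m^2$ by \eqref{D1}. So $S'$ is at least a constant times $m^{-2}e^{-\eps^2m/2}$. This exceeds $(m+1)\tau$, and \eqref{Sbound} gives $S\ge0$.

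\emph{Step 5: The case $n<\gamma_0m$.} Let $y=\sup\{z:\pi\max\lambda_z\ge1\}$, with $\sup\emptyset=0$. Then $y\le W(0)$ and $y\le\bar z<1$.

Given $h_1\in(0,1-y)$ and $x_1\in(0,1)$, put $k_1=\lfloor x_1m\rfloor$. The function $x-\pi F_{y+h_1}(qx)$ has a positive minimum on $[x_1,1]$. So, for small $\gamma_0$ and $\eps$,
\begin{equation}\label{low}
R^n\le k_1\qquad\text{for } z\ge y+h_1,\ \omega\in T.
\end{equation}

\emph{(i) Suppose $y<W^*$.} This is always so in part (b). Choose $h_1$ with $y+2h_1<W^*$. Then choose $x_1$ with $\lambda_{y+h_1}\le h_1$ on $(0,x_1]$, and $\gamma_0$ as in \eqref{low}. Optional stopping at $R^{C\wedge n}\vee1$ gives $\E[X_{C\wedge n}\mid Z=z]\le h_1+\tau$ for $z\ge y+h_1$. By \eqref{main}, $\limsup\FDR\le y+2h_1<W^*$, a contradiction. Together with Step 4, this proves (b).

\emph{(ii) Suppose $y\ge W^*$.} Choose $x_1$ with $\lambda_{y/2}\le1/4$ on $(0,x_1]$. Since $\max\lambda_{y/2}\ge1$, we have $k^*(z)>k_1$ for $z\ge y/2$. Let $K$ bound $|\partial_z\log F_z(qx)|$ on $[y/2,(1+y)/2]\times[x_1,1]$. Choose
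\[
h_1\le\min\{y/4,\ (1-y)/2,\ x_1/(6K)\},\qquad \gamma_0\le x_1/6,\qquad h\le h_1,
\]
with $\gamma_0$ small enough for \eqref{low}. Since $\pi\max\lambda_{y-h_1}>1$, for small $\eps$ and $\omega\in T$ we also have
\begin{equation}\label{high}
R^0\ge k^*(y-h_1)\ \text{ for } z\le y-h_1,\qquad V(k_1)\le k_1/3\ \text{ for } z\ge y/2 .
\end{equation}
We prove that $\E[\delta_c;\,C<c]\ge-3\tau$ for $1\le c\le n$. Then \eqref{main} gives $\FDR\le\DU_m+4m\tau$, which is the required contradiction.

Put $I=[y-2h_1,y+h_1]$. By \eqref{high}, $z_1>y-h_1$. For $z$ below $I$ and $\omega\in T$ we have $C(z,\omega)\ge C(z_1,\omega_1)\ge n$. Indeed, if $R^C(z_1,\omega_1)\ge\gamma_0m/2$, this is \eqref{S2}. Otherwise it follows from $R^0(z,\omega)>k_1$ and the monotonicity of $b$. For $z$ above $I$, \eqref{low} and \eqref{D1} give $\delta_c\ge0$ on $T$. Thus $\E[\delta_c;\,C<c\mid Z=z]\ge-\tau$ for $z\notin I$.

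For $z\in I$ define
\[
f(z)=\P(C<c,\ R^c>k_1\mid Z=z),\qquad f_0(z)=\P(C<c,\ R^c>k_1\ge R^{c-1}\mid Z=z).
\]
On $\{R^c\le k_1\}$ we have $\delta_c\ge0$. On $\{R^c>k_1\}$ put $\sigma=R^{c-1}\vee k_1$. Since $\ell_z$ is non-decreasing up to $k_1$, optional stopping shows that $\delta_c$ is at least the conditional mean of $X_c-V(\sigma)/\sigma$. If $R^{c-1}>k_1$, this variable is at least $-1/(x_1m)$ by \eqref{D0}. Otherwise it is at least $5/6-1/3$ on $T$, and at least $-1$ off $T$. Hence
\begin{equation}\label{balance}
\E[\delta_c;\,C<c\mid Z=z]\ge\frac{f_0(z)}{2}-\frac{f(z)}{x_1m}-2\tau\qquad(z\in I).
\end{equation}
It remains to show that
\begin{equation}\label{jump}
f(z_0)\le\tau+Km\int_If_0(z)\,dz\qquad(z_0\in I).
\end{equation}
For then, since $I$ has length $3h_1\le x_1/(2K)$, integrating \eqref{balance} gives the claim.

Let $\omega\in T$ satisfy $C<c$ and $R^c>k_1$ at $z_0$. By \eqref{low} and continuity, there is a last $z\in I$ at which $k:=R^c(z,\omega)>k_1$. At this $z$ we still have $C<c$, and $U_i=F_z(\alpha_k)$ for some $i$. Almost surely no other $U_{i'}$ lies on a threshold at the same $z$. Since $R^c\le k_1$ immediately after $z$, the count $V^{(-i)}$ that omits $U_i$ satisfies
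\begin{equation}\label{pivot}
c+V^{(-i)}(j)<j\qquad(k_1<j<k).
\end{equation}
Let $A_{i,k,z}$ be the event, depending on $(U_{i'})_{i'\ne i}$ only, that $C<c$, $R^c=k$ and \eqref{pivot} hold at $z$ when $U_i$ is set to $F_z(\alpha_k)$. The substitution $U_i=F_z(\alpha_k)$ gives
\[
f(z_0)\le\tau+\sum_{i\le m_0}\sum_{k>k_1}\int_I|\partial_zF_z(\alpha_k)|\,\P(A_{i,k,z})\,dz .
\]
On $A_{i,k,z}$, let $U_i$ take any value in $[0,F_z(\alpha_k)]$. The counts $V(j)$ with $j\ge k$ do not change, so $C<c$ and $R^c=k$ persist. By \eqref{pivot}, $R^{c-1}\le k_1$. Therefore
\[
\sum_{k>k_1}F_z(\alpha_k)\,\P(A_{i,k,z})\le f_0(z)
\]
for each $i$. As $|\partial_zF_z(\alpha_k)|\le KF_z(\alpha_k)$, this proves \eqref{jump}. \qed

\subsection*{Proof of Corollary \ref{cor-gain}}

We have $\lambda_z(x)=q/\E[e^{-(Z-z)s}]$ with $s=\psi^{-1}(qx)$. So $\lambda_z(0+)=0$ for $z>z_{\min}$. If $p_0>0$, then $\lambda_{z_{\min}}$ is strictly decreasing, with $\lambda_{z_{\min}}(0+)=q/p_0$.

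(a) By \eqref{Wupper} and continuity at zero, $W^*=q$ if and only if $W(0)=q$. If $p_0\ge q$, then $\lambda_z<1$ on $(0,1]$ for all $z\ge z_{\min}$. Hence $W(0)=p_0\cdot q/p_0=q$.

If $p_0<q$, then $W(0)=\P(r(Z,1,0)>0)$. Let $z_q<\infty$ be the supremum of the $z$ with $r(z,1,0)>0$. If there is no such $z$ above $z_{\min}$, then $W(0)\le p_0<q$. Otherwise, by continuity, $\lambda_{z_q}(x_0)\ge1$ for some $x_0>0$. Then $\lambda_z(x_0)>1$ for $z<z_q$, and $\P(Z<z_q)>0$. So
\[
W(0)\le\P(Z\le z_q)<\E[\lambda_Z(x_0)]=q .
\]

Suppose $W^*<q$. The upper bound in Theorem \ref{thm-limit}(a) holds along any sequence of nominal levels tending to $q$. So some $q'>q$ satisfies \eqref{calib} for all large $m$. If $p_0>q$, then $W^*_{q'}=q'$ for $q<q'\le p_0$. As $W^*_{q'}$ is non-decreasing in $q'$, it exceeds $q$ for every $q'>q$.

(b) With uniform marginals, exchangeability shows that the FDR is $m_0/m$ times the FDR under the global null hypothesis. The latter is at most $q$. Given $Z=z_{\min}$ we have $\hat R/m\to0$, because $\lambda_{z_{\min}}<1$ on $(0,1]$. By \eqref{loo} and Fatou's lemma, the global null FDR therefore tends to $p_0\cdot q/p_0=q$.

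Under the Dirac-uniform configuration, $\limsup R/m\le r(Z)$, where $r(z)=r(z,\pi,1-\pi)$. Hence $\limsup\FDR\le\pi\int\lambda_z(r(z))\,d\mu(z)$. The function $r$ is strictly decreasing. Since $\log\psi$ is strictly convex, \eqref{loglambda} shows that $\lambda_z$ is strictly unimodal. Its mode is non-decreasing in $z$ and positive for $z>z_{\min}$. By Lemma \ref{lem-cross}, some $x_0>0$ lies between $r(z)$ and this mode for every $z$. Then $\lambda_z(r(z))\le\lambda_z(x_0)$, with equality for at most one $z$. As $Z$ is non-degenerate, the integral is smaller than $q$. \qed

\begin{thebibliography}{99}

\bibitem[Benjamini and Hochberg(1995)]{BH}
Benjamini, Y. and Hochberg, Y. (1995). Controlling the false discovery rate: a practical and powerful approach to multiple testing. \emph{J. R. Stat. Soc. Ser. B} 57, 289--300.

\bibitem[Benjamini and Yekutieli(2001)]{BY}
Benjamini, Y. and Yekutieli, D. (2001). The control of the false discovery rate in multiple testing under dependency. \emph{Ann. Statist.} 29, 1165--1188.

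\bibitem[Blanchard et~al.(2014)]{BDRV}
Blanchard, G., Dickhaus, T., Roquain, E. and Villers, F. (2014). On least favorable configurations for step-up-down tests. \emph{Statist. Sinica} 24, 1--23.

\bibitem[Bodnar and Dickhaus(2013)]{BD}
Bodnar, T. and Dickhaus, T. (2013). False discovery rate control under Archimedean copula. arXiv:1305.3897.

\bibitem[Dobriban(2026)]{Dob}
Dobriban, E. (2026). The Benjamini--Hochberg procedure can fail to control the FDR for correlated two-sided Gaussian tests. arXiv:2607.12208.

\bibitem[Finner et~al.(2007)]{FDR07}
Finner, H., Dickhaus, T. and Roters, M. (2007). Dependency and false discovery rate: asymptotics. \emph{Ann. Statist.} 35, 1432--1455.

\bibitem[Fithian and Lei(2022)]{FL}
Fithian, W. and Lei, L. (2022). Conditional calibration for false discovery rate control under dependence. \emph{Ann. Statist.} 50, 3091--3118.

\bibitem[Lei(2026)]{Lei}
Lei, L. (2026). How much can Gaussian dependence inflate the Benjamini--Hochberg procedure's FDR? arXiv:2607.14812.

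\bibitem[Li and Zhang(2026)]{LZ}
Li, Z. and Zhang, Z. (2026). Sharp false discovery rate bounds for the Benjamini--Hochberg procedure under conditional independence. arXiv:2612.48850.

\bibitem[Marshall and Olkin(1988)]{MO}
Marshall, A. W. and Olkin, I. (1988). Families of multivariate distributions. \emph{J. Amer. Statist. Assoc.} 83, 834--841.

\bibitem[Roquain and Villers(2011)]{RV}
Roquain, E. and Villers, F. (2011). Exact calculations for false discovery proportion with application to least favorable configurations. \emph{Ann. Statist.} 39, 584--612.

\bibitem[Sarkar(2002)]{Sarkar}
Sarkar, S. K. (2002). Some results on false discovery rate in stepwise multiple testing procedures. \emph{Ann. Statist.} 30, 239--257.

\bibitem[Storey et~al.(2004)]{STS}
Storey, J. D., Taylor, J. E. and Siegmund, D. (2004). Strong control, conservative point estimation and simultaneous conservative consistency of false discovery rates: a unified approach. \emph{J. R. Stat. Soc. Ser. B} 66, 187--205.

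\end{thebibliography}
\end{document}
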